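# Provable Simulation of Off-Lattice Polymers with Long-Range Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recursive enrichment algorithm of Grassberger and Hegger is inefficient for long-range forces and at low temperatures. We study chains of $N$ rigid bonds with Coulomb or longer-ranged repulsion. At every temperature, chain growth with merging of replicas gives the free energy and equilibrium samples in quasi-polynomial time. For strong Coulomb coupling, and for slower power laws at every temperature, a convex guiding potential gives polynomial time. In the Coulomb case an independent chain then costs $N^{1/2}$ force evaluations, up to logarithms. We also prove that unguided enrichment needs $\exp(N^a)$ steps for the Coulomb chain, for some $a>0$.

## 1 Introduction

Chain growth yields both configurations and chemical potentials of polymers. The depth-first enrichment scheme of Grassberger and Hegger [1] does this for off-lattice chains, and it later developed into PERM [2] and flatPERM [3]. Two weaknesses were already named in [1]: low temperatures and long-range forces. In a charged chain the newest bonds are much less stretched than they will be once the chain is complete, so most partial chains are eventually lost.

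Charged chains are therefore usually simulated with Markov chains. For harmonic bonds, Irbäck [4] measured a cost of about $N^{2.66}$ per independent configuration with hybrid Monte Carlo, against at least $N^3$ for local observables with pivot moves. Newer methods make single long-range moves cheap [5–7], but do not bound the number of moves needed.

Rigorous results concern other problems. The algorithm of [8] for self-avoiding walks is polynomial under an unproved hypothesis. The quasi-polynomial algorithm of [9] treats lattice chains with couplings decaying faster than $r^{-2}$. Li and Mueller [10] determined the radius of a Coulomb polymer up to logarithms. We know of no earlier proof that a three-dimensional Coulomb chain can be simulated in subexponential time.

We use the hard-rod chain of [1]. Its bonds $b_1,\dots,b_N$ are unit vectors in $\mathbb R^3$, and its monomers sit at $x_j=b_1+\dots+b_j$, with $x_0=0$. Write $r_{ij}=|x_j-x_i|$ and $m=j-i$. In units of $k_BT$,

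$$U=\sum_{m\ge2}v(r_{ij}),\qquad Z_N=\int e^{-U}d\omega,\qquad d\pi_N=Z_N^{-1}e^{-U}d\omega ,\tag{1}$$

where $\omega$ makes the bonds independent and uniform. The excess chemical potential is $-\ln Z_N$. We assume that $v$ is a finite linear combination of inverse powers of $r$, that $v'<0$, and that $v(r)\sim g\,r^{-\lambda}$ at infinity with $0<\lambda\le1$. The Coulomb case is $\lambda=1$, and $g$ is proportional to $1/T$.

Sampling errors are measured in total variation. Real arithmetic has unit cost, and $\tilde O$ hides powers of $\ln(N/\varepsilon)$ and constants depending on $v$. We prove the following.

**(I)** For every such $v$, one can compute $\ln Z_N$ deterministically within $\varepsilon$, and sample $\pi_N$ within $\varepsilon$, in time $\exp O(\ln^{11}(N/\varepsilon))$.

**(II)** There is an absolute constant $g_0$ with the following property. Suppose that $v(\sqrt t)$ is convex in $t$, and that $\lambda<1$ or $g\ge g_0$. Put $\kappa=\sum_{m\le N}m^{-\lambda}$, which is $O(\ln N)$ in the Coulomb case. Then:

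- $\tilde O(\kappa N^{1/2}/\varepsilon)$ evaluations of energy and forces give a sample within $\varepsilon$ of $\pi_N$;
- $\tilde O(\kappa N^{4/3}/\varepsilon^2)$ evaluations give $\ln Z_N$ within $\varepsilon$, with probability at least $2/3$.

**(III)** For $\lambda=1$ and every $g>0$ there is $a>0$ such that, for large $N$, the hard-rod algorithm of [1] needs at least $\exp(N^a)$ expected steps to sample $\pi_N$ within $1/2$. This holds for any enrichment factors, and also for unguided PERM with weights kept within a fixed ratio.

Several ingredients are borrowed. The reflections go back to Hammersley and Welsh [11], and the unfolding of zigzags appears in [12]. Multipole expansions are used as in [13]. The concavity in eq. (11) is that of the "superfidelity" [14], and treating signs of components as Ising variables is familiar from [15]. Log-concave sampling is used as a black box. No simulations are reported.

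## 2 Algorithm

### 2.1 Reflections and the shape of the chain

We first show that a typical chain is stretched on all but very short scales. Let $\varepsilon\le1/8$ and $\mathcal L=\ln(N/\varepsilon)$. Constants $c,C>0$ depend only on $v$ and may change from line to line. Our assumptions give $v>0$ and $-v'(r)\ge c(1+r)^{-2}$. Hence, for $r\le r'\le m$,

$$v(r)-v(r')\ \ge\ c\Big(\frac1{1+r}-\frac1{1+r'}\Big)\ \ge\ c\,\frac{r'^2-r^2}{m^3}.\tag{2}$$

For a unit vector $n$, define the heights $h_i=n\cdot x_i$ and the largest drop $\delta(n)=\max_{i\le j}(h_i-h_j)$. To *reflect* a bond is to reverse its component along $n$. The interval $(i,j]$ consists of $b_{i+1},\dots,b_j$, and $D_{ij}$ is the diameter of $\{x_i,\dots,x_j\}$.

Fix a symmetric $N^{-2}$-net $\mathcal N$ of $O(N^4)$ directions, and put $G=C\mathcal L$. Call a chain *stable* if, for every $n\in\mathcal N$ and every interval of $T$ bonds,

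(a) reflecting the whole interval lowers $U$ by at most $G$;

(b) reflecting any subset of it lowers $U$ by at most $T+G$.

We also require $\delta(n)\ne\delta(-n)$ on $\mathcal N$, which excludes a null set. A fixed reflection preserves $\omega$, so it lowers $U$ by more than $s$ with $\pi_N$-probability at most $e^{-s}$. A union bound shows that a chain is stable with probability at least $1-\varepsilon$.

**Claim.** Let $\ell=\lceil C\mathcal L^5\rceil$. Every stable chain has an axis $e\in\mathcal N$ such that

$$n\cdot(x_j-x_i)\ge c\,\eta\,(j-i)\quad\text{if } j-i\ge\ell,\ \ n\cdot e\ge\eta\ge(\ln N)^{-1/2}.\tag{3}$$

In particular, $r_{ij}\ge c_*m$ for $m\ge\ell$, with a constant $c_*>0$.

We may assume $N\ge\ell$, so that $N$ is large.

*Step 1: the largest drop.* Let $n\in\mathcal N$, let $(i,j]$ realize $\delta=\delta(n)>0$, and reflect this interval. By maximality, $h_p\le h_i$ for $p\le j$, and $h_q\ge h_j$ for $q\ge i$.

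For $i\le p\le j\le q$, the reflection increases $r_{pq}^2$ by $4(h_p-h_j)(h_q-h_j)$. The symmetric statement holds at $i$. For $p\le i$ and $q\ge j$, the difference $h_q-h_p\ge-\delta$ increases by $2\delta$. Thus no distance decreases.

At least $\delta/2$ monomers $p\in[i,j]$ have $h_p-h_j\ge\delta/2$. We pair them with later monomers in two situations.

Suppose first that $\delta(-n)>\delta$. Then some $q>j$ has $h_q>h_i$, or, symmetrically, some $p<i$ has $h_p<h_j$. In the first case at least $\delta/2$ monomers after $j$ have height at least $h_j+\delta/2$. By (2), the energy falls by at least $c\delta^4/N^3$. So (a) gives

$$\min\{\delta(n),\delta(-n)\}\le C(N^3G)^{1/4}.\tag{4}$$

Suppose instead that $h_q-h_p\ge\theta(q-p)>0$ whenever $q-p\ge L$, where $L$ is an integer and $5L\le N$. Then $j-i<L$, and by symmetry we may assume $N-j\ge2L$. Using $q\in[j+L,j+2L]$, the energy falls by at least $c\theta\delta^2/L$. Hence

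$$\delta(n)\le C(LG/\theta)^{1/2}.\tag{5}$$

*Step 2: cones.* Given an axis $e$, let $P(\eta,\delta)$ mean that $\delta(n)\le\delta$ for all unit vectors with $n\cdot e\ge\eta$. This implies

$$n\cdot(x_j-x_i)\ge\tfrac\mu2D_{ij}-4\delta\quad\text{if } i<j,\ \ n\cdot e\ge\eta+\mu .\tag{6}$$

Indeed, let $y$ be a forward displacement within the interval with $|y|=D_{ij}$, and put $w=n-\mu y/(2|y|)$. Then $w\cdot e\ge\eta|w|$, so $w\cdot y\ge-2\delta$. The two remaining parts of the interval contribute at least $-\delta$ each.

*Step 3: no crumpling.* Suppose that $h_{i'}\ge h_p$ for all $p\le i'$, and $h_{j'}\le h_q$ for all $q\ge j'$. To *straighten* $(i',j']$ is to reflect all its descending bonds. This decreases no distance. In any height difference, the parts outside the interval are nonnegative, and the sum inside is replaced by a sum of absolute values.

We show that there is a constant $K$ such that $P(\eta,\delta)$, with $\eta\le1/4$ and $\delta\ge G$, implies

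$$D_{ij}\ge(j-i)/K\quad\text{for } j-i\ge40K\delta.\tag{7}$$

Otherwise take a longest violating interval $(i,j]$, of length $T$. There is an orthonormal frame whose vectors all have $n\cdot e=1/\sqrt3$. So some $n\in\mathcal N$ with $n\cdot e\ge1/2$ has $\sum|n\cdot b_k|\ge cT$ over the middle third of the interval.

Let $i'$ maximize $h$ on $[0,i]$, and let $j'$ minimize it on $[j,N]$. If $i-i'>T$, then $(i',i]$ satisfies (7), and (6) with $\mu=1/4$ gives $h_i>h_{i'}$, which is impossible. Thus $i-i'\le T$, and likewise $j'-j\le T$.

Now straighten $(i',j']$. The $cT^2$ pairs with one monomer in each outer third of $(i,j]$ move from distance below $T/K$ to distance at least $cT$. By (2), the energy falls by at least $c(K-C)T$. For large $K$ this exceeds $3T+G$, contradicting (b).

Applied to the whole chain with any frame, the same argument gives $D_{0N}\ge N/K$ without any hypothesis.

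*Step 4: iteration.* Put $\mu=1/\ln N$. Choose $e\in\mathcal N$ closest to the direction of a forward displacement of length $D_{0N}$. For $n\in\mathcal N$ with $n\cdot e\ge\mu$, we have $\delta(-n)\ge\mu N/(2K)$. This exceeds the bound in (4), because $N\ge C\mathcal L^5$. So (4) bounds $\delta(n)$.

Replacing a direction by its nearest net point changes $\delta(n)$ by at most $1$. Hence $P(2\mu,\delta_0)$ holds with $\delta_0=C(N^3G)^{1/4}$.

Now assume $P(\eta,\delta)$ with $\eta\le1/4$ and $G\le\delta\le\delta_0$. By (6) and (7), the hypothesis of (5) holds for $n\cdot e\ge\eta+\mu$, with $\theta=\mu/(4K)$ and $L=\lceil C\delta/\mu\rceil\le N/5$. Therefore

$$P(\eta,\delta)\ \Longrightarrow\ P\big(\eta+2\mu,\sqrt{\delta\delta_*}\big),\qquad\delta_*=CG/\mu^2=O(\mathcal L^3).$$

Since $G\le\delta_*\le\delta_0$, we can iterate. After $\lceil\log_2\log_2N\rceil$ rounds we have $P(\eta_*,2\delta_*)$, with $\eta_*\le\frac12(\ln N)^{-1/2}$. Equations (6), with margin $\eta/2$, and (7) now give (3). ∎

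### 2.2 Growth with merging

By the Claim, a new monomer sees the distant part of the chain only through a few multipole moments. Partial chains with equal moments can therefore be merged, adding their weights.

**Discretization.** Chains with all bonds in one octant give $Z_N\ge e^{-CN^2}$. Also $v(r)\ge cr^{-\lambda}$ for $r\le1$. So with $\rho=(\varepsilon/N)^C$, the probability that some $r_{ij}<\rho$ is at most $\varepsilon$. Call a chain *good* if it is stable and has no such pair.

Divide the sphere into polynomially many cells of equal area and diameter at most $\xi$. Represent each cell by a point of $\xi\mathbb Z^3$ within $\xi$ of it. The rounded positions $y_i$ reproduce all distances within $2N\xi$. For $\xi$ a sufficiently high power of $\varepsilon/N$, this error is below $\rho/4$. Rounding then changes $U$ by at most $\varepsilon$ whenever all rounded distances are at least $\rho/2$.

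**States.** Put $K'=80/c_*$, and take $\ell\ge K'$. A dyadic block $B$ of monomer indices is *remote at time $j$* if

$$j-\max B\ge\max(\ell,K'|B|).$$

The maximal remote blocks, together with the single monomers $i>j-\ell$, partition $\{0,\dots,j-1\}$. Remoteness passes to sub-blocks and persists in time. Hence the pieces at time $j+1$ are unions of the pieces at time $j$ and the new monomer.

The parent of a maximal remote block is not remote. So there are $O(\ell)$ pieces of each size, and $O(\ell\ln N)$ in all.

The *state* records, for each piece, the position of its first monomer and the power sums $\sum_{i\in B}y_i^\alpha$. Here $\alpha$ runs over multi-indices of degree at most $p=\lceil C\mathcal L\rceil$. Each sum is an integer multiple of $\xi^{|\alpha|}$ with $O(\mathcal L^2)$ bits. A state thus has $O(\ell\ln N\cdot p^3\mathcal L^2)=O(\mathcal L^{11})$ bits. The state and the next cell determine the next state exactly.

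**Growth.** Try every cell for the bond $b_j$. Discard the attempt if $y_j$ is within $\rho/2$ of a non-remote monomer, or within $40|B|$ of the first monomer of a remote piece $B$. Good chains are never discarded.

Interactions with non-remote monomers are computed directly. For $i$ in a remote piece $B$, put $w=y_j-y_{\min B}$ and $\zeta=y_i-y_{\min B}$, so that $|\zeta|\le|w|/20$. For complex $|t|\le2$, the quantity $(w-t\zeta)\cdot(w-t\zeta)$ differs from $|w|^2$ by less than $|w|^2/2$. Therefore $v(|w-t\zeta|)$ extends analytically to that disc and is bounded there by $C$.

Its Taylor polynomial of degree $p$ has error at most $C2^{-p}$ at $t=1$. The sum of these polynomials over $B$ can be computed from the stored power sums. The total error over all pairs is at most $\varepsilon$.

Multiply the weight of the old state by the cell's probability and by the Boltzmann factor of this energy increment. Add the result to the weight of the new state.

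After $N$ steps, the total weight equals $\int_{\mathcal G}e^{-U}d\omega$ up to a factor $e^{\pm2\varepsilon}$. Here $\mathcal G$ is the union of the surviving cell sequences, and $\pi_N(\mathcal G)\ge1-2\varepsilon$. To sample, draw a final state in proportion to its weight, trace transitions backwards in proportion to their contributions, and place each bond uniformly in its cell. The error is $O(\varepsilon)$ and the time is $\exp O(\mathcal L^{11})$. Rescaling $\varepsilon$ proves (I). ∎

### 2.3 A convex guiding potential

For (II) we generate chains whose bonds lie in one octant, and then restore the signs of the components with a weight. The first distribution will be log-concave, and the weight will have bounded relative variance.

In this subsection $c$ and $C$ are absolute constants, while $C_v$ depends on $v$. Let $\gamma$ be a large absolute constant, and put $g_0=2\gamma$ and $\varphi(t)=v(\sqrt t)$. The hypotheses give an integer $r_0$ with $2|\varphi'(r^2)|\ge\gamma/r^3$ for $r\ge r_0$.

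**Couplings.** We have $r_{ij}^2=m+2\sum_{i<k<l\le j}b_k\cdot b_l$, and convexity gives $|\varphi'(r_{ij}^2)|\ge|\varphi'(m^2)|$. This suggests the symmetric couplings

$$J_{kl}=\sum_{i<k,\ j\ge l}2|\varphi'((j-i)^2)|\qquad(k<l).$$

Let $s_k=\min(k,N+1-k)$. Fix a power of two $s_-\ge\max(4,r_0^2)$, and let $s_+$ be the largest power of two not exceeding $N/4$. We may assume $s_+\ge s_-$, since plain rejection sampling handles bounded $N$.

The *end zone* is $E=\{k:s_k<s_-\}$, and all other bonds are *inner*. The central shell is $B_0=\{k:s_k\ge s_+\}$, of size $n_0$. On each side, the remaining bonds form consecutive shells of sizes $s_-,2s_-,\dots,s_+/2$. A noncentral shell $B$ has an inward neighbour $B'$ with $2\le|B'|/|B|\le14$.

For $k,l$ in the same or adjacent shells,

$$J_{kl}\ge\frac{c\gamma}{|k-l|+r_0}.\tag{8}$$

To see this, put $D=l-k>0$ and $R=\min(s_k,s_l,D+r_0)$. Then $R\ge r_0$ and $R\ge(D+r_0)/16$. Consider $i=k-1-p$ and $j=l+q$ with $0\le p,q<R$ and $p+q\ge R-1$. There are at least $R^2/2$ such pairs, and all have $r_0\le m\le3(D+r_0)$.

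For scalar or vector sequences $f$, define

$$\mathcal E(f)=\sum_{k<l}J_{kl}|f_k-f_l|^2+\gamma\sum_{k\in B_0}|f_k|^2 .$$

Average $|f_k|^2\le\frac32|f_l|^2+3|f_k-f_l|^2$ over $l\in B'$, then sum over $k\in B$ and over noncentral shells. Since $|B|/|B'|\le1/2$, the first term can be absorbed. With (8) we obtain

$$\gamma\sum_{\rm inner}|f_k|^2\le C\sum_{B\ne B_0}\frac\gamma{|B|}\sum_{k\in B,\,l\in B'}|f_k-f_l|^2+C\gamma\sum_{B_0}|f_k|^2\le C\mathcal E(f).\tag{9}$$

We need a weighted version for any set $F$ of inner bonds. Put $p_B=|F\cap B|$ and

$$S(F)=\sum_{B:\,p_B>0}p_B\big(1+\ln(|B|/p_B)\big).$$

For $k\in F$ and inner $l\notin F$, define $a_{kl}$ as follows:

- $a_{kl}=\gamma/|k-l|$ if both lie in one shell $B$ and $|k-l|\ge\max(p_B,r_0)$;
- $a_{kl}=\gamma/|B|$ if one lies in $B$ and the other in $B'$;
- $a_{kl}=0$ otherwise.

By (8), $a_{kl}\le CJ_{kl}$. Let $A=\sum a_{kl}+\gamma|F\cap B_0|$. Let $t_k$ be the sum of the $a$'s involving $k$, plus $\gamma$ if $k\in F\cap B_0$. Then $\sum t_k\le2A$, and

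$$A\ge c\gamma S(F),\qquad\sum_{\rm inner}(\gamma+t_k)|f_k|^2\le C\mathcal E(f).\tag{10}$$

For the first inequality, consider the weights of the first kind at $k\in F\cap B$. Omitting the sites of $F$ removes at most $\gamma$ from a harmonic sum, and $r_0\le|B|^{1/2}$. These weights therefore add up to at least $\gamma[\frac12\ln(|B|/p_B)-2]$. The first inequality of (9), applied to $f=1_F$, also gives $A\ge c\gamma|F|$. Together these give $A\ge c\gamma S(F)$.

For the second inequality, note that $t_l\le C\gamma$ for $l\notin F$. Multiply $|f_k|^2\le2|f_k-f_l|^2+2|f_l|^2$ by $a_{kl}$, sum, and use (9).

We also have $t_k\le C\gamma\ln N$. For $F=\{k\}\subset B$, we have $\gamma+t_k\ge\frac14\gamma\ln|B|$.

**Fixing the orientation.** From now until the end of this subsection, $e=(1,1,1)/\sqrt3$. Put

$$M=\sum_{k\in B_0}b_k,\qquad\Gamma=\frac\Lambda{n_0}\big(|M|^2-(e\cdot M)^2\big).$$

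Here $\Lambda=c\gamma$ is chosen so that $J_{kl}\ge4\Lambda/n_0$ on $B_0$. The average of $e^{-\Gamma}1_{e\cdot M\ge0}$ over rotations of the chain is $\chi(|M|)$, where

$$\chi(\rho)=\tfrac12\int_0^1e^{-\Lambda\rho^2(1-z^2)/n_0}dz\ \asymp\ (1+\Lambda\rho^2/n_0)^{-1}.$$

The measure $e^{-U-\Gamma}1_{e\cdot M\ge0}\,\chi(|M|)^{-1}d\omega$ therefore has mass $Z_N$. A sample from it, rotated uniformly at random, has law $\pi_N$.

**The guiding measure.** Write $b_k=u_k+z_ke$, with $u_k\perp e$ and $z_k=(1-|u_k|^2)^{1/2}$. The measure of one bond is $du_k/(4\pi z_k)$. In the positive octant, $z_k\ge1/\sqrt3$. On the larger convex region where all $z_k\ge1/4$, define

$$H_0(u)=U+\Gamma+\sum_k\ln z_k+Q\sum_{k\in E}|u_k|^2,\qquad Q=C|E|.$$

Differentiate along a line $u+t\dot u$, and put $f_k=\dot u_k/z_k$. From $|b_k|=1$ we get $\ddot b_k=-e\,|\dot b_k|^2/z_k$, and hence

$$(b_k\cdot b_l)''=-z_kz_l\Big|\frac{\dot b_k}{z_k}-\frac{\dot b_l}{z_l}\Big|^2\le-\frac{|f_k-f_l|^2}{16}.\tag{11}$$

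Since $\varphi$ is convex and decreasing, it follows that $U''\ge\frac1{16}\sum_{k<l}J_{kl}|f_k-f_l|^2$.

By (8), this controls $\gamma\sum_{B_0}|f_k-\bar f|^2$, where $\bar f$ is the $z$-weighted mean of $f$ over $B_0$. The term $\Gamma''=2\Lambda|\sum_{B_0}z_kf_k|^2/n_0$ controls $\gamma n_0|\bar f|^2$. So $U''+\Gamma''\ge c\mathcal E(f)$.

The only negative contribution is $(\ln z_k)''\ge-C|\dot u_k|^2$. For large $\gamma$, eq. (10) therefore gives, for every $F$,

$$H_0''\ge\sum_kd_k|\dot u_k|^2,\qquad d_k=c(\gamma+t_k)\ \text{ for inner }k,\quad d_k=Q\ \text{ on }E.\tag{12}$$

On this region $r_{ij}\ge m/4$, so $|\varphi'|\le C_vm^{-2-\lambda}$ and $\varphi''\le C_vm^{-4-\lambda}$. A bond belongs to at most $m$ intervals of length $m$. Hence $|\nabla_{u_k}H_0|$ and the absolute row sums of the Hessian are at most $C_v\kappa$.

To remove the boundary, take a smooth radial map $\varrho$ of the plane into the disc $\{z\ge1/4\}$. Let it have bounded first and second derivatives and equal the identity on $\{z\ge1/2\}$. Take a smooth convex radial function $\psi$ with bounded Hessian. Let it vanish on $\{z\ge1/\sqrt3\}$ and have Hessian at least the identity outside $\{z>1/2\}$. Put

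$$H(u)=H_0\big(\varrho(u_1),\dots,\varrho(u_N)\big)+C_v\kappa\sum_k\psi(u_k).$$

Where $\varrho$ is not the identity, the last term dominates both $d_k$ and the terms containing $D^2\varrho$. Thus $H$ satisfies (12) on all of $\mathbb R^{2N}$, and its Hessian is at most $C_v\kappa$. It is even, and it equals $H_0$ on the octant.

Our guiding measure is $\nu\propto e^{-H}du$, which has mean zero. We use the standard concentration inequality for strongly log-concave measures [16]. If $X$ is $L$-Lipschitz in the norm $(\sum d_k|u_k|^2)^{1/2}$, then

$$\mathbb E_\nu e^{t(X-\mathbb EX)}\le e^{t^2L^2/2}.\tag{13}$$

In particular $\mathbb E|u_k|^2\le2/d_k$, with the corresponding Gaussian tail.

Since $|b_k-e|\le\sqrt2|u_k|$, a bond with $|u_k|<0.4$ lies in the octant. For $k\in B$, the choice $F=\{k\}$ shows that this fails with probability at most $|B|^{-3}$ when $\gamma$ is large. These probabilities add up to at most $1/6$. By the choice of $Q$, the end zone adds at most $1/4$. So all bonds lie in the octant with $\nu$-probability at least $1/2$.

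**Restoring the signs.** For $\sigma\in\{\pm1\}^{3N}$, let $\sigma b$ be the chain with components $\sigma_k^\alpha b_k^\alpha$. Let $F^\alpha$ be the set of inner bonds with $\sigma_k^\alpha=-1$, and put $S(\sigma)=\sum_\alpha S(F^\alpha)$. Independently of $u$, draw $\sigma$ with probability $q(\sigma)=e^{-2S(\sigma)}/Y$.

This distribution factorizes over components and shells, and each factor is sampled by choosing $p_B$ and then a uniform subset. A shell of size $n$ has normalization

$$1+\sum_{p\ge1}\binom npe^{-2p(1+\ln(n/p))}\le1+\sum_{p\ge1}\frac pn\,e^{-p}\le1+\frac1n .$$

Hence $Y\le C_v$.

Let $\Omega$ be the event that $b$ lies in the octant and that $M'=M(\sigma b)$ satisfies $e\cdot M'\ge0$. Define

$$\Delta=(U+\Gamma)(\sigma b)-(U+\Gamma)(b),\qquad W=1_\Omega\,\frac{e^{-\Delta+Q\sum_E|u_k|^2}}{q(\sigma)}\,\frac{\chi(n_0)}{\chi(|M'|)} .$$

Almost every chain equals $\sigma b$ for exactly one pair with $b$ in the octant. So $\sigma b$, weighted by $W$, has the oriented Gibbs law, and

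$$Z_N=\frac{\mathbb EW}{(4\pi)^N\chi(n_0)}\int e^{-H}du.\tag{14}$$

We now prove

$$\mathbb EW\ge c,\qquad\mathbb EW^2\le C_v.\tag{15}$$

The first bound comes from the term with no flipped signs, for which $|M|\ge n_0/\sqrt3$.

For the second, work on $\Omega$, where

$$\delta_{kl}=b_k\cdot b_l-(\sigma b)_k\cdot(\sigma b)_l=2\sum_{\alpha:\,\sigma^\alpha_k\ne\sigma^\alpha_l}b_k^\alpha b_l^\alpha\ge0.$$

By convexity, flipping raises $U$ by at least $\sum_{k<l}J_{kl}\delta_{kl}$. It lowers $\Lambda|M|^2/n_0$ by at most half of this sum, by the choice of $\Lambda$.

For the rest of $\Gamma$, use $(e\cdot M)^2-(e\cdot M')^2\ge(e\cdot M)(e\cdot M-e\cdot M')$ and $e\cdot M\ge n_0/\sqrt3$. For each $\alpha$, with $F=F^\alpha$, this gives

$$\Delta\ge\sum_{k\in F,\ l\text{ inner},\ l\notin F}J_{kl}\,b_k^\alpha b_l^\alpha+\frac{2\Lambda}3\sum_{k\in F\cap B_0}b_k^\alpha\ \ge0 .$$

Now $b_k^\alpha b_l^\alpha\ge\frac13-\sqrt2(|u_k|+|u_l|)$ and $b_k^\alpha\ge\frac13-\sqrt2|u_k|$. Since $a_{kl}\le CJ_{kl}$, every sufficiently small absolute $\theta>0$ satisfies

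$$\Delta\ge\theta\big(A/3-\sqrt2X\big),\qquad X=\sum_kt_k|u_k|.$$

By (12), $\mathbb EX\le CA/\sqrt\gamma$. The squared Lipschitz constant of $X$ is at most $\sum t_k^2/d_k\le CA$. So (13) yields

$$\mathbb E_\nu\big[1_\Omega e^{-\Delta}\big]\le\exp\big(-\theta A/3+C\theta A/\sqrt\gamma+C\theta^2A\big).$$

Choose $\alpha$ to maximize $S(F^\alpha)$, then $\theta$ small, then $\gamma$ large. By (10), the right side is at most $e^{-4S(\sigma)}$. Since $\Delta\ge0$ and $\chi(n_0)\le\chi(|M'|)$,

$$\mathbb EW^2\le C_v\sum_\sigma e^{-4S(\sigma)}/q(\sigma)=C_vY^2 .$$

This proves (15).

**Cost.** We use two published results. They concern a strongly convex smooth potential on $\mathbb R^n$ with known minimizer and condition number $\kappa$.

- A sample within $\varepsilon$ costs $\tilde O(\kappa n^{1/2})$ evaluations of the potential and its gradient [17].
- Its integral is obtained within a factor $1\pm\varepsilon$, with probability $3/4$, from $\tilde O((n^{4/3}\kappa+n^{7/6}\kappa^{7/6})/\varepsilon^2)$ evaluations [18].

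For $H$ we have $n=2N$, minimizer $0$, and condition number at most $C_v\kappa$, with $\kappa\le N$. One evaluation of $H$, $\nabla H$ or $W$ needs one evaluation of the energy and forces.

To sample, draw $s=\lceil C_v/\varepsilon\rceil$ pairs $(u,\sigma)$, select one in proportion to $W$, and rotate $\sigma b$ at random. Put $\bar W=W/\mathbb EW$. By Jensen's inequality, the selected pair has density at least

$$\frac{s\bar W}{\bar W+s-1}\ge\bar W\,(1-\bar W/s)$$

relative to the proposal. The error is therefore at most $\mathbb E\bar W^2/s$. Sampling each $u$ within $\varepsilon/s$ adds at most $\varepsilon$.

For $Z_N$, use (14), estimating $\mathbb EW$ from $C_v/\varepsilon^2$ pairs and the integral by [18]. Rescaling $\varepsilon$ proves (II). ∎

## 3 Applications

Consider the Lennard-Jones rod chain of [1] with equal charges added:

$$v(r)=\beta\big[4(r^{-12}-r^{-6})+q/r\big].$$

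We have $v'<0$ if $q>\max_r(24r^{-5}-48r^{-11})$. The maximum is attained at $r^6=4.4$ and is below $4$. Thus (I) applies for $q\ge4$ at every temperature.

Convexity in $t=r^2$ requires $q\ge\max_t(64t^{-5/2}-224t^{-11/2})$. This maximum is attained at $t^3=7.7$ and is below $7$. Thus (II) applies for $q\ge7$ and $\beta q\ge g_0$. With direct summation of the forces, an independent chain at fixed accuracy then takes time $\tilde O(N^{5/2})$. The incremental chemical potential follows from two runs, at lengths $N$ and $N-1$.

We now prove (III). In the hard-rod algorithm of [1], the expected number of $k$-bond chains visited in a set $\mathcal A$ equals $\pi_k(\mathcal A)$ times their expected total number. For unguided PERM with weights between thresholds $W_-$ and $W_+$, unbiasedness gives the same relation up to the factor $W_+/W_-$.

Take $k=\lfloor N/2\rfloor$ and $L=\lfloor N^a\rfloor$, with $a\le1/2$. It suffices to find a set $\mathcal A$ that contains the first $k$ bonds with $\pi_N$-probability at least $7/8$, but has $\pi_k(\mathcal A)\le e^{-L}$. A sampler with error $1/2$ must visit $\mathcal A$ with probability at least $3/8$. It therefore visits at least $ce^{L}$ chains on average, and decreasing $a$ absorbs the constant.

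Constants again depend on $v$. Use Section 2.1 with $\varepsilon=1/8$, and put $\eta=(\ln N)^{-1/2}$. For $e\in\mathcal N$, let $b^\perp$ denote the component of $b$ perpendicular to $e$. Let $\mathcal A_e$ be the set of $k$-bond chains satisfying

$$e\cdot(x_j-x_i)\ge c(j-i)\ \text{ for } j-i\ge\ell,\qquad\sum_{k-L<l\le k}|b_l^\perp|\le C\eta L.\tag{16}$$

Put $\mathcal A=\bigcup_e\mathcal A_e$.

*Stable chains have their first $k$ bonds in $\mathcal A$.* The first condition follows from (3). For the second, let $f$ be one of the four vectors $\pm f_1,\pm f_2$, where $f_1,f_2\perp e$ are orthonormal. Let $n\in\mathcal N$ be closest to $2\eta e+(1-4\eta^2)^{1/2}f$.

By (3), the interval $(k-L,k]$ lies in an interval of at most $3L$ bonds that can be straightened along $n$. Let $\Sigma$ be the sum of the negative parts $(n\cdot b_l)_-$ over it. For each pair enclosing this interval, straightening raises $r_{ij}^2$ by at least $c\Sigma\eta m$.

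Over these pairs, $\sum m^{-2}\ge c\ln N$. So (2) and (b) give $c\Sigma\eta\ln N\le4L$, that is, $\Sigma\le C\eta L$. Since $(n\cdot b)_-\ge\frac12(f\cdot b)_--3\eta$, summing over the four choices of $f$ gives (16).

*The set $\mathcal A$ is rare under $\pi_k$.* For a chain in $\mathcal A_e$, let $t$ maximize $e\cdot x_i$ over $i\le k-L$. Then $t>k-L-\ell$. Fix $e$, $t$ and the first $t$ bonds.

Compare any such continuation in $\mathcal A_e$ with any continuation whose bonds all satisfy $|b_l-e|\le\theta$, where $\theta=(\ln L)^{-1/2}$. The second has energy at most $CL$ above the first. To see this, split the pairs with $j>t$ into three classes.

1. For $i\ge t$, the old distance is at most $m$ and the new one is at least $m(1-\theta^2/2)$. The increase is at most $CL\theta^2\ln L=CL$.
2. For $t-L\le i<t$, the old energy is positive. The new distance is at least $(j-t)/2$, plus $c(t-i)$ if $t-i\ge\ell$. The increase is at most $C(L+\ell\ln L)\le CL$.
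3. For $i<t-L$, both distances are at least $c(t-i)$, and they differ by at most $4L$. The increase is at most $CL^2\sum_{s>L}s^{-2}\le CL$.

Continuations of the second kind have $\omega$-measure $(\theta^2/4)^{k-t}\ge e^{-CL}\theta^{2L}$. Those of the first kind have measure at most $(C\eta^2)^L$, by Markov's inequality and $\int e^{-|b^\perp|/\eta}d\omega\le C\eta^2$. Summing over $e$ and $t$,

$$\pi_k(\mathcal A)\le|\mathcal N|\,\ell\,\Big(\frac{C\ln L}{\ln N}\Big)^L\le|\mathcal N|\,\ell\,(Ca)^L\le e^{-L}$$

for small $a$ and large $N$. ∎

## 4 Generalizations and Outlook

The algorithm of Section 2.3 can use any sampler for $\nu$. The sampler of [19] needs $\tilde O(\kappa n^{1/5})$ expected gradient evaluations for the same class of potentials. It lowers the sampling cost in (II) to $\tilde O(\kappa N^{1/5}/\varepsilon)$ expected evaluations. Fast multipole summation [13] should also make each evaluation much cheaper, but we have not analysed its truncation errors here.

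We have not proved polynomial time for the Coulomb chain at every temperature. Below $g_0$ we have only (I), whose exponent is far too large for practical use. The constant $g_0$ has not been optimized either, and our proof makes it large. It enters because the stiffness of long-wavelength bending must dominate the Jacobian term in (12), and because the cost of flipped signs must outweigh their entropy in (15).

Our proofs also use rigid bonds and a repulsion that decays no faster than $1/r$. They do not cover harmonic bonds, and they say nothing about the neutral Lennard-Jones chain or its $\Theta$-point.
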